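\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Characteristic varieties and normalized cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of A. Dimca's theorem \cite{D} which describes, in terms of multiple fibers, the components of the characteristic varieties associated to a pencil and the dimension of the twisted cohomology along them. A cocycle normalized to vanish at one element of the fundamental group satisfies an eigenvalue equation on the generic fiber. This single equation reduces the dimension formula to the case of a curve, excludes the translates that are non-trivial on the fiber, and shows that the translates which occur are whole irreducible components.
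\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a smooth connected complex quasi-projective variety $M$, of any dimension. A point $\rho$ of the algebraic group $\T(M)=\Hom(\pi_1(M),\C^*)$ defines a rank one local system $\LL_\rho$, and the characteristic varieties of $M$ are the Zariski closed sets
$$\V_q(M)=\{\rho\in\T(M) \mid \dim H^1(M,\LL_\rho)\ge q\},\qquad q\ge 1.$$
By a {\it pencil} we mean a surjective morphism $f:M\to S$ to a smooth curve whose generic fiber $F$ is connected. Arapura \cite{A} showed that every positive dimensional component of $\V_1(M)$ is a translate of $f^*\T(S)$ for some pencil $f$.

The main theorem of Dimca's paper \cite{D}, which extends work of Beauville \cite{B} in the compact case, says which translates occur for a given $f$. They are indexed by the characters $\tau$ of a finite group $T(f)$, computed from the multiplicities of the fibers. All characters occur if $\chi(S)<0$, and all the non-trivial ones if $\chi(S)=0$. Along the component indexed by $\tau$ one has
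$$\dim H^1(M,\LL_\rho)\ge-\chi(S)+|\supp(\tau)|,$$
with equality outside a finite set. Our {\it aim} is to give a short proof of all this. The full statement is Theorem \ref{main} below.

\medskip

The proof in \cite{D} uses the Leray spectral sequence, a projection formula obtained by Verdier duality, and a local study of $R^1f_*\LL_\rho$ at the special fibers. Later work compares $M$ directly with the orbifold group $\Gamma$ of the pencil. Delzant \cite{De} treats compact K\"ahler manifolds by means of trees and valuations. Artal Bartolo, Cogolludo-Agust\'{\i}n and Matei \cite{ACM} treat the quasi-projective case using Hodge theory, as part of a stronger structure theorem. The closest result to our approach is that of Li and Liu \cite{LL}: over any algebraically closed field, $M$ and $\Gamma$ have the same twisted $H^1$ at all but finitely many characters of $\Gamma$.

The shortest route known to us to such a comparison is the inflation--restriction sequence for $\pi_1(M)\to\Gamma$, whose kernel is finitely generated. To get Dimca's theorem from it, one must also compute the cohomology of $\Gamma$, exclude the translates that do not come from $\Gamma$, and show that the translates found lie in no larger component. For this last point one usually appeals to Arapura's theorem.

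We keep the finitely generated kernel and replace the homological algebra by one determinant, which is a regular function on the whole of $\T(M)$. It settles the comparison, the exclusion and the maximality together. Theorem \ref{main} is thus proved with no spectral sequence, no higher direct image, and no use of Arapura's theorem or of Hodge theory. The inputs are the two topological facts recalled at the start of section 2, the description of $H^1$ by cocycles, and the topology of Riemann surfaces.

\medskip

Section 2 identifies the group $\Gamma$, by the usual argument. Section 3 contains two computations with cocycles, of which Proposition \ref{key} is the heart of the paper. In section 4 we deduce the theorem and work out an example. Results of \cite{D} are quoted by their numbers in the arXiv version, and only for comparison.

\section{Generalities on pencils and fundamental groups}

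Fix a pencil $f:M\to S$. We use the following standard facts.

\medskip

\noindent (a) There is a finite set $C\subset S$ such that, with $S'=S\setminus C$ and $M'=f^{-1}(S')$, the map $f:M'\to S'$ is a locally trivial topological fibration, see \cite{V}, Cor. 5.1. Its fiber $F$, like $M$ and any other connected complex algebraic variety, has a finitely generated fundamental group.

\medskip

\noindent (b) If $Y$ is a closed analytic hypersurface in a connected complex manifold $X$, then $\pi_1(X\setminus Y)\to\pi_1(X)$ is onto, and its kernel is normally generated by meridians of the irreducible components of $Y$. This is general position for loops and discs.

\medskip

For $c\in C$, let $\delta_c\in\pi_1(S')$ be a meridian of $c$. The divisor $f^*(c)$ is non-zero because $f$ is onto, and we let $m_c\ge1$ be the greatest common divisor of its coefficients. Take the base point in $F$ and put
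$$G=\pi_1(M),\qquad K=\im\{\pi_1(F)\to G\}.$$
The next lemma is well known, see \cite{CKO}, Lemma 3. We include its proof.

\begin{lem}\label{orb}
The subgroup $K$ is finitely generated and normal in $G$, and $f$ induces an isomorphism
$$\Gamma:=G/K\simeq\pi_1(S')/\langle\!\langle\,\delta_c^{m_c}\mid c\in C\,\rangle\!\rangle .$$
\end{lem}

\proof
By (a), $K$ is finitely generated and the sequence
$$\pi_1(F)\to\pi_1(M')\to\pi_1(S')\to1$$
is exact. By (b), $G$ is the quotient of $\pi_1(M')$ by the meridians of the components of the fibers over $C$. Hence $K$ is normal, and $G/K$ is the quotient of $\pi_1(S')$ by the images of these meridians. At a general point of a component of multiplicity $e$ of $f^*(c)$, the map $f$ is $u\mapsto u_1^e$ in suitable coordinates. So the meridian of this component maps to a conjugate of $\delta_c^e$. For fixed $c$, these powers $\delta_c^e$ generate the same subgroup as $\delta_c^{m_c}$.
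\endproof

Let $\T(M)_F=\Hom(\Gamma,\C^*)$ be the closed subgroup of $\T(M)$ consisting of the characters trivial on $K$. We regard $\rho\in\T(M)_F$ also as a character of $\pi_1(S')$, and set
$$\Sigma(\rho)=\{c\in C\mid\rho(\delta_c)\ne1\}.$$
The following lemma serves only to identify this set with the support defined in \cite{D}, Definition 5.6.

\begin{lem}\label{supp}
For $\rho\in\T(M)_F$, the sheaf $R^0f_*\LL_\rho$ is a rank one local system on $S\setminus\Sigma(\rho)$ and has zero stalks on $\Sigma(\rho)$. Thus $\Sigma(\rho)$ is its singular support.
\end{lem}

\proof
Let $D$ be a disc centered at $s\in S$ with $D^*=D\setminus\{s\}\subset S'$. The set $f^{-1}(D^*)$ is connected and dense in $f^{-1}(D)$. By (b), $\LL_\rho$ is trivial on one of these two sets if and only if it is trivial on the other. On $f^{-1}(D^*)$ it is the pull-back, under a fibration with connected fiber, of a local system on $D^*$ which is trivial exactly when $s\notin\Sigma(\rho)$. So $H^0(f^{-1}(D),\LL_\rho)$ is spanned by a nowhere zero section if $s\notin\Sigma(\rho)$, and vanishes otherwise. This holds for all such discs, which proves the claim.
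\endproof

\section{Local systems and cocycles}

Let $\rho$ be a character of a group $H$. A {\it cocycle} is a map $z:H\to\C$ with
\begin{equation}\label{coc}
z(hh')=z(h)+\rho(h)z(h').
\end{equation}
The space $H^1(H,\rho)$ is the space of cocycles modulo the multiples of the cocycle $\rho-1$. For a connected manifold $X$ one has $H^1(X,\LL_\rho)=H^1(\pi_1(X),\rho)$. From \eqref{coc} we get $z(h^{-1})=-\rho(h)^{-1}z(h)$, and then
\begin{equation}\label{conj}
z(hxh^{-1})=\rho(h)z(x)+(1-\rho(x))z(h).
\end{equation}

Condition \eqref{coc} says that the maps $u\mapsto\rho(h)u+z(h)$ define an action of $H$ on $\C$. Hence, if $\rho=1$ on a subset $R\subset H$, {\it the cocycles of $H/\langle\!\langle R\rangle\!\rangle$ are the cocycles of $H$ that vanish on $R$}. In particular
\begin{equation}\label{infl}
H^1(\Gamma,\rho)\subset H^1(G,\rho)\qquad\text{for all }\rho\in\T(M)_F.
\end{equation}

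We first compute the smaller space. The answer is in \cite{ACM}, Section 2, where it is obtained from the ranks of Fox matrices, separately for compact and non-compact $S$. It is quicker to compare the cocycles themselves.

\begin{lem}\label{base}
For $\rho\in\T(M)_F$ one has $\dim H^1(\Gamma,\rho)\ge-\chi(S)+|\Sigma(\rho)|$, with equality if $\rho\ne1$.
\end{lem}

\proof
Let $z$ be a cocycle of $\pi_1(S')$, let $c\in C$, and put $a=\rho(\delta_c)$. Since $a^{m_c}=1$,
$$z(\delta_c^{m_c})=(1+a+\dots+a^{m_c-1})\,z(\delta_c)=
\begin{cases}0&\text{if }c\in\Sigma(\rho),\\ m_c\,z(\delta_c)&\text{if }c\notin\Sigma(\rho).\end{cases}$$
By Lemma \ref{orb}, the cocycles of $\Gamma$ are therefore those $z$ with $z(\delta_c)=0$ for all $c\in C\setminus\Sigma(\rho)$. These are also the cocycles of $\pi_1(Y)$, where $Y=S\setminus\Sigma(\rho)$. Hence
$$\dim H^1(\Gamma,\rho)=\dim H^1(Y,\LL_\rho)=-\chi(Y)+\dim H^0(Y,\LL_\rho)+\dim H^2(Y,\LL_\rho),$$
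and $\chi(Y)=\chi(S)-|\Sigma(\rho)|$. If $\rho\ne1$, then $H^0$ vanishes. So does $H^2$, by Poincar\'e duality if $Y$ is compact, and because $Y$ has the homotopy type of a graph otherwise.
\endproof

The main step is a statement about abstract groups.

\begin{prop}\label{key}
Let $K$ be a finitely generated normal subgroup of a finitely generated group $G$. There is a Zariski open set $U\subset\Hom(G,\C^*)$ with the following properties.

\medskip

\noindent (i) Among the characters of $G$ with a given restriction to $K$, only finitely many lie outside $U$.

\medskip

\noindent (ii) If $\rho\in U$ and $\rho|K=1$, then $H^1(G,\rho)=H^1(G/K,\rho)$.

\medskip

\noindent (iii) If $\rho\in U$ and $\rho|K\ne1$, then $H^1(G,\rho)=0$.
\end{prop}

\proof
Let $x_1,\dots,x_n$ generate $K$, and let $E$ be a finite generating set of $G$. For $g\in E$, write each $gx_ig^{-1}$ as a word in the $x_j^{\pm1}$. Expanding these words by \eqref{coc}, we get, for every character $\rho$ and every cocycle $z$,
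\begin{equation}\label{fox}
z(gx_ig^{-1})=\sum_{j}A_g(\rho)_{ij}\,z(x_j),
\end{equation}
where the entries of the $n\times n$ matrix $A_g(\rho)$ are fixed Laurent polynomials in $\rho(x_1),\dots,\rho(x_n)$. Let $U$ be the Zariski open set of those $\rho$ for which
\begin{equation}\label{det}
(\rho(g)-1)\,\det\bigl(\rho(g)I-A_g(\rho)\bigr)\ne0\qquad\text{for some }g\in E.
\end{equation}

The restriction $\rho|K$ determines the matrices $A_g(\rho)$. If $\rho\notin U$, then for each $g\in E$ the value $\rho(g)$ is either $1$ or an eigenvalue of $A_g(\rho)$. This proves (i).

Now let $\rho\in U$, and choose $g$ as in \eqref{det}. Since $\rho(g)\ne1$, we can subtract a multiple of $\rho-1$ and represent any class in $H^1(G,\rho)$ by a cocycle $z$ with $z(g)=0$. Then \eqref{conj} gives $z(gx_ig^{-1})=\rho(g)z(x_i)$. By \eqref{fox}, the column vector $v=(z(x_i))_i$ satisfies
$$A_g(\rho)\,v=\rho(g)\,v.$$
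So $v=0$ by \eqref{det}, that is, $z$ vanishes on $K$.

If $\rho|K=1$, this says that $z$ is a cocycle of $G/K$, which proves (ii). If $\rho(x)\ne1$ for some $x\in K$, then \eqref{conj} reads $0=(1-\rho(x))z(h)$ for all $h\in G$. Thus $z=0$, which proves (iii).
\endproof

\begin{rk}
The matrix $A_g$ is the Fox Jacobian \cite{F} of conjugation by $g$. The principle that a finiteness property of a kernel forces generic vanishing is classical. It underlies the description of the Alexander polynomial of a fibered knot as a characteristic polynomial; see Milnor \cite{Mi}, and \cite{DPS} for its use with characteristic varieties. What we add is the observation that \eqref{det} is an open condition even when $\rho|K$ varies. It therefore controls $H^1$ on a neighborhood of a general point of a translate, and not only on the translate itself.
\end{rk}

\section{The components associated to a pencil}

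As in \cite{D}, set
$$T(f)=\frac{\ker\{H_1(M)\to H_1(S)\}}{\im\{H_1(F)\to H_1(M)\}},\qquad \hat T(f)=\Hom(T(f),\C^*),$$
where homology has integer coefficients. A character in $\T(M)_F$ induces a character of $T(f)$. For $\tau\in\hat T(f)$, let $W_\tau\subset\T(M)_F$ be the set of characters that induce $\tau$.

The following statement combines Theorems 5.3 and 5.7 and Corollaries 4.6, 4.7, 5.4, 5.8 and 5.9 of \cite{D}, apart from the converse in Corollary 4.7, which is our Corollary \ref{all}. In the compact case, part (i) goes back to Serrano \cite{Se} and Beauville \cite{B}. We derive it from the orbifold group, as Dimca does.

\begin{thm}[Dimca]\label{main}
Let $f:M\to S$ be a pencil with generic fiber $F$.

\medskip

\noindent (i) The group $T(f)$ is isomorphic to $\bigoplus_{c\in C}\Z/m_c\Z$ if $S$ is not compact, and to the quotient of this sum by the element $(1,\dots,1)$ if $S$ is compact.

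\medskip

\noindent (ii) One has $\T(M)_F\simeq\T(S)\times\hat T(f)$. The connected components of this group are the sets $W_\tau$, and each is a translate of $f^*\T(S)$ by a torsion character. The set $\Sigma(\rho)$ is the same for all $\rho\in W_\tau$. This set, denoted by $\supp(\tau)$, is empty if and only if $\tau=1$.

\medskip

\noindent (iii) For every $\rho\in W_\tau$ one has
$$\dim H^1(M,\LL_\rho)\ge q(\tau):=-\chi(S)+|\supp(\tau)|,$$
with equality for all but finitely many $\rho$.

\medskip

\noindent (iv) On any other translate of $f^*\T(S)$ in $\T(M)$, one has $H^1(M,\LL_\rho)=0$ for all but finitely many $\rho$.

\medskip

\noindent (v) Assume that $\dim\T(S)>0$, i.e. that $\chi(S)\le0$, and let $q\ge1$. The translates of $f^*\T(S)$ contained in $\V_q(M)$ are exactly the $W_\tau$ with $q(\tau)\ge q$, and each of them is an irreducible component of $\V_q(M)$. In particular, the components of $\V_1(M)$ associated to $f$ are all the $W_\tau$ if $\chi(S)<0$, and the $W_\tau$ with $\tau\ne1$ if $\chi(S)=0$.
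\end{thm}

\proof
(i) By Lemma \ref{orb},
$$H_1(M)/\im H_1(F)=\Gamma^{ab}=H_1(S')/\langle m_c\delta_c\mid c\in C\rangle,$$
and $T(f)$ is the kernel of the natural map from this group to $H_1(S)$. The homology sequence of the pair $(S,S')$ reads
$$H_2(S)\to\Z^C\to H_1(S')\to H_1(S)\to0,$$
where the basis of $\Z^C$ maps to the classes $\delta_c$. If $S$ is not compact, then $H_2(S)=0$. If $S$ is compact, its fundamental class maps to $(1,\dots,1)$. This gives (i), and shows that the $\delta_c$ generate $T(f)$.

\medskip

(ii) Since $H_1(S)$ is free, the sequence $0\to T(f)\to\Gamma^{ab}\to H_1(S)\to0$ splits. As $\T(S)$ is connected and $T(f)$ is finite, passing to characters gives the first two assertions. For $\rho\in W_\tau$ we have $\Sigma(\rho)=\{c\in C\mid\tau(\delta_c)\ne1\}$. This set is empty exactly when $\tau=1$, because the $\delta_c$ generate $T(f)$.

\medskip

(iii), (iv) Let $U\subset\T(M)$ be the open set given by Proposition \ref{key} for $K\subset G$. All the characters in a translate of $f^*\T(S)$ have the same restriction to $K$, so all but finitely many of them lie in $U$. The inequality in (iii) follows from \eqref{infl} and Lemma \ref{base}. By that lemma and Proposition \ref{key} (ii), it is an equality whenever $\rho\in U$ and $\rho\ne1$. On a translate other than the $W_\tau$, the restriction to $K$ is non-trivial, and Proposition \ref{key} (iii) gives (iv).

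\medskip

(v) Each translate is now infinite. By (iii) and (iv), it lies in $\V_q(M)$ if and only if it is some $W_\tau$ with $q(\tau)\ge q$. Let $Z$ be an irreducible component of $\V_q(M)$ containing such a $W_\tau$. The open subset $Z\cap U$ of $Z$ is non-empty, since $W_\tau$ meets $U$, so it is dense in $Z$. By Proposition \ref{key} (iii), it lies in the closed set $\T(M)_F$. Hence $Z\subset\T(M)_F$, and since $Z$ is connected, $Z=W_\tau$. The last assertion of (v) follows from the last assertion of (ii).
\endproof

To pass from one pencil to all of them we need, as does \cite{D}, Arapura's theorem: {\it every positive dimensional irreducible component of $\V_1(M)$ is a translate of $f^*\T(S)$ for some pencil $f:M\to S$}. See \cite{A}, Theorem V.1.6, and \cite{ACM}, where a gap in its proof is filled. We use it only in the next statement.

\begin{cor}\label{all}
Every positive dimensional irreducible component $Z$ of $\V_q(M)$ equals $W_\tau$ for some pencil $f$ and some $\tau\in\hat T(f)$ with $q(\tau)\ge q$.
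\end{cor}

\proof
Choose a component of $\V_1(M)$ containing $Z$. By Arapura's theorem and Theorem \ref{main} (v), it has the form $W_\tau$. Since $Z$ is infinite, Theorem \ref{main} (iii) gives $q(\tau)\ge q$. Hence $W_\tau\subset\V_q(M)$, and $Z=W_\tau$.
\endproof

\begin{ex}(The deleted monomial arrangements, compare \cite{D}, Example 5.13)
For $m\ge2$, let $M\subset\PP^2$ be the complement of the lines
$$xy(x^m-y^m)(x^m-w^m)(y^m-w^m)=0,$$
and define $f:M\to\C^*$ by
$$f=\frac{x^m(y^m-w^m)}{y^m(x^m-w^m)}=1+\frac{w^m(y^m-x^m)}{y^m(x^m-w^m)}.$$
The fiber over $1$ is the part of the line $w=0$ lying in $M$, with multiplicity $m$. In the coordinates $u=w/x$, $v=w/y$, the fiber over $t\ne0,1$ is a dense open subset of the smooth irreducible curve $v^m-tu^m=1-t$. So $f$ is a pencil with exactly one multiple fiber, $T(f)=\Z/m\Z$, and $q(\tau)=1$ for every $\tau\ne1$. Theorem \ref{main} gives $m-1$ translated one-dimensional components of $\V_1(M)$, each meeting $\V_2(M)$ in a finite set. These are the components found by Suciu \cite{Su} for $m=2$ and by Cohen \cite{Co} in general.
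\end{ex}

\end{document}
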